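# Pairs of groups, excision, and the universal model of the homotopy spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every small homological category, in the sense of Grandis, is a category of fractions of a category of pairs of subgroups of a single group. For exactness lemmas in commutative diagrams, the axioms of homological categories prove precisely what is true for pairs of groups, and validity is decidable in polynomial time. We then compute the universal model of the exact couple in homological categories. This gives a coherence theorem for the homotopy spectral sequence, and determines which of its induced morphisms are invertible for every tower of fibrations.

## 0. Introduction

The spectral sequence of a tower of fibrations ([BK], IX.4) contains non-abelian groups and, at its fringe, actions on pointed sets. Grandis [G] showed how to construct it in a *homological category*, where kernels and cokernels are taken with respect to an ideal and no products are assumed. The categories he uses come from the category $\mathbf{Gp}_2$ of pairs of groups, or the category $\mathbf{Act}$ of actions, by inverting certain 'excisions'. Three problems are raised in [G]:

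- to construct universal models, in homological categories, for the spectral sequences of homotopy theory;
- to study the coherence of the morphisms induced on subquotients;
- to clarify the relation between this 'projective' setting, based on lattices, and the 'affine' one of semiabelian categories.

We solve the first problem, and the second for exact couples. On the third, we show that the whole projective setting can be recovered from groups, the prototype of the affine one. The main results are the following.

*Representation* (3.2). Every small homological category is obtained from a homological category of pairs of subgroups of one group, by inverting some inclusions which induce isomorphisms of subgroup intervals. Conversely, excision always yields a homological category (1.4). The category of algebraic lattices is itself a category of fractions of $\mathbf{Gp}_2$ (3.3).

*Completeness* (4.2, 4.3). An exactness lemma for a commutative diagram holds in all homological categories if and only if it holds in $\mathbf{Gp}_2$. More generally, this is true for diagrams of shape $\mathbf C$ precisely when all arrows of $\mathbf C$ are monic. Finite lemmas can be decided in polynomial time, whereas the same problem for modules is undecidable [Hu, Li].

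*Universal model* (5.4, 5.6, 6.2). The universal model of the exact couple is a Zeeman diagram in which each subquotient also carries a set of 'operators'. We list all its non-null morphisms, each of which is determined by its effect on the diagram. One tower of fibrations detects all the inclusions, equalities and isomorphisms of this model which hold for every tower.

The diagrams go back to Zeeman [Ze]. Universal models and coherence in Puppe-exact categories, including the exact couple, are due to Grandis [G1]. Theories and their biuniversal models in homological categories are considered in [G2]; to our knowledge, the model of the exact couple of [G] has not been computed. The Puppe-exact argument does not carry over, since lattices need not be modular and distributivity no longer implies coherence (4.5). For sequences of groups, a decomposition indexed by intervals was found by Ghrist and Henselman-Petrusek [GH]. Other treatments of non-abelian exact couples are in [DP, Af].

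The group-theoretical part extends to diagrams the theorem of Tůma [Tu], according to which every algebraic lattice is an interval in a subgroup lattice. The closest result of this kind is by Gillibert and Wehrung ([GW], 4-7.2). They lift poset-indexed diagrams to unary algebras, when the poset is finite or under a large cardinal hypothesis.

*Outline.* Section 1 studies excision and describes the universal model of an arbitrary theory. In Section 2 diagrams of lattices are lifted to pairs of groups, and Section 3 deduces the representation theorems. Section 4 deals with diagram lemmas and coherence. The last two sections, which depend only on the first, treat exact couples and towers of fibrations. Convergence is not considered.

A universe is fixed, whose elements are the small sets. Categories of fractions [GZ] of large categories are formed in a larger universe.

## 1. Intervals and excision

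We attach a homological category to every diagram of lattices, and prove that homological categories are stable under excision. Together, these constructions produce all universal models.

**1.1. Homological categories.** We follow [G], Section 1. A *homological category* has an ideal of null morphisms, each of which factorises through a null identity, and has kernels and cokernels with respect to this ideal. A morphism is *exact* if it is a normal epi followed by a normal mono. One requires that:

(ex2) normal monos, and normal epis, are closed under composition;

(ex3) if $m$ is a normal mono, $q$ a normal epi and $m\ge\ker q$, then $qm$ is exact.

We use the following facts ([G], 1.4-1.7). Here $\mathbf{Ltc}$ is the homological category of bounded lattices and adjunctions $f_*\dashv f^*$.

(a) Normal subobjects, with direct and inverse images, give a functor $\mathrm{Nsb}\colon\mathbf A\to\mathbf{Ltc}$. We have $\ker f=f^*0$ and $\operatorname{nim}f=f_*1$, and $f$ is null if and only if $f_*1=0$.

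(b) An exact morphism is *modular*: $f^*f_*x=x\vee f^*0$ and $f_*f^*y=y\wedge f_*1$.

(c) For $N\le M$ in $\mathrm{Nsb}A$ there is a subquotient $M/N$, whose lattice is the interval $[N,M]$. If $f_*M\le H$ and $f_*N\le K$, then $f$ induces $g\colon M/N\to H/K$, compatibly with composition, and
$$g_*x=f_*x\vee K,\qquad g^*y=f^*y\wedge M.$$
Morphisms induced by identities are called *canonical*. The normal subobjects and normal quotients of $M/N$ are the canonical morphisms $x/N\to M/N\to M/x$, for $x\in[N,M]$.

A morphism is *N-mono* if $f^*0=0$ and *N-epi* if $f_*1=1$. We call it an *N-iso* if it is both. The *central morphism* of $f$ is the induced morphism $1/f^*0\to f_*1/0$, which is invertible if and only if $f$ is exact.

An *exact functor* preserves kernels and cokernels, hence all the structure above. It is *nsb-faithful*, or *nsb-bijective*, if the lattice homomorphisms it induces are injective, or bijective.

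In $\mathbf{Gp}_2$ an object is a group with a subgroup, $(G,G_0)$. Its lattice is the interval of subgroups $[G_0,G]$, inverse images are preimages, and $M/N$ is the pair $(M,N)$. The category $\mathbf{Set}_2$ of pairs of sets is similar.

**1.2. The category of intervals.** A *lattice diagram* is a functor $L\colon\mathbf C\to\mathbf{Ltc}$. The following is a variant of the categories of pairs of [G], Section 2.

An object of $\operatorname{Int}L$ is a triple $(A,M,N)$, with $N\le M$ in $L(A)$. A morphism $(A,M,N)\to(B,H,K)$ is an arrow $f\colon A\to B$ with $f_*M\le H$ and $f_*N\le K$. It is *null* if $f_*M\le K$, and then it factorises through $(A,M,M)$. Its kernel and cokernel are given by identities of $\mathbf C$:

(1) $\quad(A,M\wedge f^*K,N)\rightarrowtail(A,M,N),\qquad(B,H,K)\twoheadrightarrow(B,H,K\vee f_*M).$

Thus, up to isomorphism, a normal mono enlarges the numerator and a normal epi enlarges the denominator. This gives (ex2) and (ex3), so $\operatorname{Int}L$ is homological.

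A *representation* of $L$ in a homological category $\mathbf A$ is a functor $F\colon\mathbf C\to\mathbf A$, together with homomorphisms of bounded lattices $\varphi\colon L(A)\to\mathrm{Nsb}(FA)$ which commute with direct and inverse images. By 1.1(c), it gives an exact functor

(2) $\quad\operatorname{Int}L\to\mathbf A,\qquad(A,M,N)\mapsto\varphi M/\varphi N.$

Conversely, an exact functor on $\operatorname{Int}L$ restricts to a representation on the objects $(A,1,0)$. It is recovered from this representation by (2), up to isomorphism, because $(A,M,N)$ is the subquotient $M/N$ of $(A,1,0)$ and all morphisms are induced.

**1.3. Excisive classes.** A class $W$ of morphisms of a homological category is *excisive* if, for every $w\colon A\to B$ in $W$:

(a) $w_*\colon\mathrm{Nsb}A\to\mathrm{Nsb}B$ is an isomorphism;

(b) each induced morphism $M/N\to w_*M/w_*N$ belongs to $W$, up to composition with isomorphisms.

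No calculus of fractions is assumed.

**1.4. Theorem** (Excision). If $W$ is excisive in $\mathbf A$, then $W^{-1}\mathbf A$ is homological, and the canonical functor $R\colon\mathbf A\to W^{-1}\mathbf A$ is exact and nsb-bijective. A functor $E$ from $W^{-1}\mathbf A$ to a homological category is exact whenever $ER$ is.

**Proof.** The category $\mathbf B=W^{-1}\mathbf A$ has the objects of $\mathbf A$ and is generated by the morphisms $Rf$ and $(Rw)^{-1}$. By 1.3(a), $\mathrm{Nsb}$ induces a lattice diagram $L\colon\mathbf B\to\mathbf{Ltc}$. We declare $\xi$ to be null if $\xi_*1=0$.

(a) We first extend induction to $\mathbf B$. To each $\xi\colon A\to B$ we associate a family of morphisms
$$\xi_{MN}\colon M/N\to\xi_*M/\xi_*N\qquad(N\le M\text{ in }L(A)).$$
For $\xi=Rf$, take the $R$-images of the induced morphisms. If $f\in W$ these are invertible, and their inverses form the family of $(Rf)^{-1}$. For a composite, compose the families. This respects the defining relations of $\mathbf B$.

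Each family commutes with canonical morphisms, since this holds for the generators. Following $\xi_{MN}$ by a canonical morphism, we therefore obtain a functor
$$Q\colon\operatorname{Int}L\to\mathbf B,\qquad Q(A,M,N)=M/N.$$
It takes $Rf$ to the $R$-image of the induced morphism, and $\xi\colon(A,1,0)\to(B,1,0)$ to $\xi$.

(b) If $\xi$ is null, applying $Q$ to $(A,1,0)\to(A,1,1)\to(B,1,0)$ factorises it through a null object.

For arbitrary $\xi$, let $m\colon K\rightarrowtail A$ be the normal subobject $\xi^*0$, in $\mathbf A$. Then $\xi.Rm$ is null. If $\eta\colon X\to A$ and $\xi\eta$ is null, then $\eta_*1\le K$. Applying $Q$ to
$$(X,1,0)\xrightarrow{\ \eta\ }(A,K,0)\longrightarrow(A,1,0)$$
factorises $\eta$ through $Rm$. The factorisation is unique: since $Q$ takes $Rm\colon(K,1,0)\to(A,K,0)$ to the identity, every $\zeta\colon X\to K$ is the $Q$-image of $Rm.\zeta\colon(X,1,0)\to(A,K,0)$.

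So $Rm=\ker\xi$. Dually, if $q\colon B\twoheadrightarrow B/\xi_*1$ is the normal quotient in $\mathbf A$, the object $(B,1,\xi_*1)$ shows that $Rq=\operatorname{cok}\xi$.

(c) It follows that $R$ is exact, and that the normal monos of $\mathbf B$ are the composites $Rm.\theta$, with $m$ a normal mono and $\theta$ invertible. If $Rm$ factorises through $Rm'$, applying $L$ gives $m\le m'$. Hence $R$ is nsb-bijective.

A composite $Rm.\theta.Rm'.\theta'$ is a normal mono, because $\theta.Rm'$ is one and can be rewritten as $Rm''.\theta''$. The case of normal epis is dual. A composite as in (ex3) has the form $\theta'.R(qm).\theta$ with $m\ge\ker q$, and is exact.

(d) If $ER$ is exact, its lattice homomorphisms commute with direct and inverse images along the generators of $\mathbf B$, hence along all morphisms. By (b), $E$ preserves kernels and cokernels. □

**1.5. Theories.** Let $\mathbf C$ be a small category, with a set of symbols for normal subobjects of its objects. *Terms* are formed from these symbols by $0,1,\wedge,\vee,f_*,f^*$. A *theory* consists of these data and of a set of conditions of two kinds:

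- *inequalities* $s\le t$ between terms;
- *invertibility conditions*, each stating that an arrow $f$ induces an isomorphism $s/t\to s'/t'$, for given terms.

Inequalities can say that a sequence of induced morphisms is exact, or that a morphism is null, N-mono, N-epi, or modular on a given term. Invertibility conditions can say that a morphism is exact, or a normal mono, or a normal epi.

A *model* in $\mathbf A$ is a functor $\mathbf C\to\mathbf A$, with an interpretation of the symbols which satisfies the conditions. It is *universal* if every model in a homological category is its image under an exact functor, unique up to isomorphism.

**1.6. Theorem** (Universal models). Every theory has a universal model of the form $W^{-1}\operatorname{Int}L$, with $L$ a lattice diagram on $\mathbf C$ and $W$ excisive.

**Proof.** Consider the lattice diagrams on $\mathbf C$, with interpreted symbols, which satisfy the inequalities. For each invertibility condition require also that $f$ be a morphism $(A,s,t)\to(B,s',t')$ of intervals, and that $x\mapsto f_*x\vee t'$ and $y\mapsto f^*y\wedge s$ be inverse bijections between $[t,s]$ and $[t',s']$. These are identities, since the elements of $[t,s]$ are those of the form $(x\wedge s)\vee t$.

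Let $L$ be the initial algebra of this many-sorted variety. Let $W$ consist of the morphisms named in the invertibility conditions, and of those they induce as in 1.3(b). This class is excisive, and by 1.4 the objects $(A,1,0)$ form a model in $W^{-1}\operatorname{Int}L$.

For any model $F$, the diagram $\mathrm{Nsb}\,F$ belongs to the variety. So $F$ extends uniquely to a representation of $L$ respecting the symbols. The associated exact functor inverts $W$, and we conclude by 1.2 and 1.4. □

## 2. Lifting lattices to pairs of groups

We prove Tůma's theorem for diagrams. Valuations of groups were used for the original theorem by Repnitskiĭ and Tůma [RT] (see also [PV], Section 9). The idea of attaching polygons comes from the representations of lattices by equivalence relations due to Jónsson [Jo] and Pudlák [Pk].

**2.1. Valuations.** Let $\mathbf{Slt}$ be the category of join-semilattices with $0$. Let $\mathbf{Alg}$ be the category of algebraic lattices and adjunctions whose direct part preserves compact elements. The lattice of ideals gives an equivalence $\operatorname{Id}\colon\mathbf{Slt}\to\mathbf{Alg}$, where inverse images are preimages. The functor $\mathrm{Nsb}$ of $\mathbf{Gp}_2$ takes values in $\mathbf{Alg}$.

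A *valuation* of a group $G$ in a semilattice $S$ is a mapping $\nu\colon G\to S$ with
$$\nu(1)=0,\qquad\nu(x^{-1})=\nu x,\qquad\nu(xy)\le\nu x\vee\nu y.$$
Put $G_0=\nu^{-1}(0)$. We call $\nu$ *complete* if $J\mapsto\nu^{-1}J$ is an isomorphism $\operatorname{Id}S\to[G_0,G]$. It suffices that $\nu$ be surjective and satisfy

(1) $\quad\nu z\le\nu x\vee\nu y\ \Rightarrow\ z\in\langle G_0,x,y\rangle.$

Indeed, for every $H\in[G_0,G]$ the set $\nu H$ is then an ideal, and $H=\nu^{-1}\nu H$.

A *valued diagram* over $S\colon\mathbf C\to\mathbf{Slt}$ is a functor $G\colon\mathbf C\to\mathbf{Gp}$ with a natural family of valuations $G(A)\to S(A)$. We call it *injective* if all the homomorphisms $G(f)$ are. If all the valuations are complete, we get a natural isomorphism $\operatorname{Id}S\cong\mathrm{Nsb}(G,G_0)$: it commutes with inverse images, hence with their adjoints.

**2.2. Lemma** (Heptagons). Let $\nu\colon G\to S$ be a valuation. Let $T$ be a set, and for each $\tau\in T$ let a triple $(x,y,z)$ in $G$ be given, with $\nu z\le\nu x\vee\nu y$. Omitting the index $\tau$, put
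$$(c_1,\dots,c_7)=(z,x,y,x,y,x,y),$$
with indices modulo 7. Form $G^+$ by adjoining to $G$, for each $\tau$, seven letters $t_1,\dots,t_7$ subject to

(1) $\quad c_1t_1c_2t_2\cdots c_7t_7=1.$

A *word* is an expression $g_0e_1g_1\cdots e_kg_k$, with *coefficients* $g_l\in G$ and letters $e_l=t_i^{\pm1}$. A *run* of length $r$ is a subword $t_ic_{i+1}t_{i+1}\cdots c_{i+r-1}t_{i+r-1}$, for a single $\tau$, or its formal inverse. A word is *reduced* if it has no subword $e\,1\,e^{-1}$ and no run of length 4. Then:

(a) every element of $G^+$ is represented by precisely one reduced word;

(b) the join of the values of the coefficients of this word defines a valuation of $G^+$, which extends $\nu$;

(c) $z\in\langle G_0^+,x,y\rangle$ for each given triple.

**Proof.** Call the join of the values of the coefficients of a word its *cost*. Cancelling $e\,1\,e^{-1}$ does not increase the cost. By (1), a run of length 4 can be replaced with a word having three letters and coefficients $c_i^{\pm1}$. This does not increase the cost either: the run contains three consecutive $c_i$, among which both $x$ and $y$ occur, and every $\nu c_i$ is at most $\nu x\vee\nu y$. So each word can be reduced without increasing its cost.

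For uniqueness, map $G^+$ to the free product of $G$ with a free group on letters $s_i$ (seven for each $\tau$), by
$$t_i\mapsto c_i^{-1}s_is_{i+1}^{-1}.$$
This respects (1). A run of length $r$ beginning with $t_i$ goes to $c_i^{-1}s_is_{i+r}^{-1}$.

A cancellation of $s$-letters between the images of two adjacent letters occurs precisely for the subwords
$$t_i\,c_{i+1}\,t_{i+1},\qquad t_{i+1}^{-1}\,c_{i+1}^{-1}\,t_i^{-1},\qquad t_i\,1\,t_i^{-1},\qquad t_i^{-1}\,1\,t_i.$$
Divide a reduced word into maximal runs. Each of them gives one block $s_as_b^{-1}$ with $a\ne b$, and there is no cancellation between different blocks. The normal form in the free product therefore determines the blocks and the elements of $G$ between them.

Now $b-a$ is congruent modulo 7 to exactly one of $\pm1,\pm2,\pm3$. So each block determines its run, and the whole word can be recovered. This proves (a).

The reduced word of an element thus has the least cost among all its words, whence (b). The letters $t_i$ have value $0$, so (c) follows from (1). □

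**2.3. Theorem** (Lifting). Let $\mathbf C$ be a category whose arrows are monic, and in which each object is the codomain of a small set of arrows. Every injective valued diagram over $S\colon\mathbf C\to\mathbf{Slt}$ embeds, preserving values, in a complete injective one.

In particular, every functor $\mathbf C\to\mathbf{Alg}$ is isomorphic to $\mathrm{Nsb}\,F$ for some functor $F\colon\mathbf C\to\mathbf{Gp}_2$.

**Proof.** Let $G$ be the given diagram. Let $V(B)$ be the free abelian group on the pairs $(f,a)$, with $f\colon A\to B$ and $a\in S(A)$. Give an element of $V(B)$ the value $\bigvee S(f)(a)$, the join being over its support. Since arrows are monic, $V$ is an injective valued diagram.

Put $G^0=G\times V$, with the join of the two valuations. The valuations of $G^0$ are surjective.

Given $G^k$, let $T(B)$ be the set of quadruples $(f,x,y,z)$, where $f\colon A\to B$ and $x,y,z\in G^k(A)$ satisfy $\nu z\le\nu x\vee\nu y$. Associate to it the image of $(x,y,z)$ in $G^k(B)$, and put $G^{k+1}(B)=G^k(B)^+$.

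An arrow $B\to B'$ gives injections $G^k(B)\to G^k(B')$ and $T(B)\to T(B')$, compatible with the triples. So it takes reduced words to reduced words. By 2.2, $G^{k+1}$ is an injective valued diagram containing $G^k$.

The union of the $G^k$ satisfies 2.1(1), by 2.2(c), and is complete. For the last assertion, start from the trivial groups. □

## 3. The representation theorems

A category can be presented as a category of fractions of a poset, where all arrows are monic. This allows us to apply the previous section to every homological category.

**3.1. Lemma** (Subdivision). For a category $\mathbf A$, let $\operatorname{Sd}\mathbf A$ be the set of pairs $(\sigma,x)$, with $\sigma\subset\mathbb N$ finite and non-empty and $x\colon\sigma\to\mathbf A$ a functor. Order it by restriction, and let $\lambda\colon\operatorname{Sd}\mathbf A\to\mathbf A$ be the functor $\lambda(\sigma,x)=x(\max\sigma)$.

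(a) If $F\colon\operatorname{Sd}\mathbf A\to\mathbf B$ inverts the arrows which $\lambda$ takes to identities, then $F\cong F'\lambda$ for some $F'\colon\mathbf A\to\mathbf B$.

(b) Every natural transformation $F_1\lambda\to F_2\lambda$ comes from a unique natural transformation $F_1\to F_2$.

**Proof.** This is a form of the usual last-vertex construction (cf. [BaK]).

(a) The elements $(\sigma,A)$, with $x$ constant at $A$, form a directed set on which $F$ takes invertible values. So their images can be compatibly identified with one object $F'A$. For $f\colon A\to B$ and $i<j$, define
$$F_{ij}(f)\colon\ F'A=F(\{i\},A)\to F(\{i,j\},f)\cong F(\{j\},B)=F'B.$$
For every $(\sigma,x)$, the morphisms $\iota_i\colon F'x(i)\to F(\sigma,x)$ satisfy $\iota_i=\iota_jF_{ij}(x(i\to j))$, and $\iota_{\max\sigma}$ is invertible.

Taking $\sigma=\{i<j<k\}$ gives $F_{ik}(gf)=F_{jk}(g)F_{ij}(f)$. Since $F_{ij}(1)=1$, the morphism $F_{ij}(f)$ does not depend on $i,j$. This defines $F'$, and $\iota_{\max\sigma}$ is the required natural isomorphism.

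(b) By naturality, the components at the elements $(\sigma,A)$ all equal one morphism $\alpha_A$, and the component at $(\sigma,x)$ is $\alpha_{\lambda(\sigma,x)}$. The family $\alpha$ is natural because $\lambda$ is surjective on arrows. □

**3.2. Theorem** (Representation). Let $\mathbf A$ be a small homological category. There exist:

- a group $G$;
- a homological subcategory $\mathbf S\subset\mathbf{Gp}_2$, formed of some pairs of subgroups of $G$ and all the inclusions between them;
- an excisive class $W$ in $\mathbf S$, whose members $(H,K)\subset(H',K')$ induce isomorphisms of the full subgroup intervals $[K,H]\cong[K',H']$;

such that $W^{-1}\mathbf S$ and $\mathbf A$ are equivalent, by exact functors.

**Proof.** Let $L=\mathrm{Nsb}.\lambda\colon\operatorname{Sd}\mathbf A\to\mathbf{Ltc}$.

(a) The representation $(\lambda,\mathrm{id})$ gives an exact, nsb-bijective functor $\Pi\colon\operatorname{Int}L\to\mathbf A$. The class $W$ of morphisms inverted by $\Pi$ is excisive. By 1.4, $\Pi=\Pi'R$, where $\Pi'\colon W^{-1}\operatorname{Int}L\to\mathbf A$ is exact and nsb-bijective. We prove that $\Pi'$ is an equivalence.

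The functor $F(p)=R(p,1,0)$ satisfies 3.1(a), and $\Pi'F=\lambda$. So we have a functor $F'$ on $\mathbf A$ and isomorphisms
$$\theta\colon F'\lambda\to F,\qquad\varepsilon\colon\Pi'F'\to1,\qquad\varepsilon\lambda=\Pi'\theta.$$

Write a normal mono $m$ of $\mathbf A$ as $\lambda(p\le q)$. Then $(p,1,0)\to(q,1,0)$ is the member $(p,1,0)\to(q,m,0)$ of $W$, followed by a normal mono. Hence $F'$ preserves normal monos, and dually normal epis.

Under the bijection $\mathrm{Nsb}(F'A)\to\mathrm{Nsb}A$ given by $\Pi'$ and $\varepsilon$, the subobject $F'x$ corresponds to $x$. Since $\Pi'$ is exact, it follows that $F'$ preserves kernels and normal images. As it preserves normal epis, it is exact.

The same bijection shows that $\theta$ is an isomorphism between the representations of $L$ belonging to the exact functors $F'\Pi$ and $R$. By 1.2, $F'\Pi'R\cong R$, whence $F'\Pi'\cong1$.

(b) It remains to realise $\operatorname{Int}L$ in a group. Adjoin to $\operatorname{Sd}\mathbf A$ a greatest element $\top$, with $L(\top)$ a point. View $L$ as a diagram of semilattices, and apply the construction of 2.3 to the trivial groups. All the groups $G(p)$ are subgroups of $G=G(\top)$. Put
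$$G(p,x)=\{g\in G(p)\mid\nu g\le x\}.$$
The embedding of $L$ in $\operatorname{Id}L$ by principal ideals preserves the lattice operations and both images. By 1.2 we obtain an exact functor

(1) $\quad\operatorname{Int}L\to\mathbf{Gp}_2,\qquad(p,M,N)\mapsto(G(p,M),G(p,N)).$

Uniqueness of reduced words gives $G^k(\top)\cap G^{k+1}(q)=G^k(q)$, so $V(\top)\cap G(q)=V(q)$. The generator $(1_p,0)\in G(p,0)$ therefore lies in $G(q)$ only if $p\le q$. For $f\colon p\le q$, surjectivity and naturality of $\nu$ show that $G(p,x)\subset G(q,y)$ if and only if $f_*x\le y$.

Thus (1) identifies $\operatorname{Int}L$ with a category $\mathbf S$ of the stated kind. The interval $[G(p,N),G(p,M)]$ is naturally isomorphic to $\operatorname{Id}[N,M]$, so the members of $W$ induce isomorphisms on these intervals. □

**3.3. Theorem** (Lattices as fractions). Let $W$ be the class of all morphisms of $\mathbf{Gp}_2$ which induce an isomorphism of subgroup intervals. Then $\mathrm{Nsb}$ induces an equivalence $W^{-1}\mathbf{Gp}_2\to\mathbf{Alg}$.

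**Proof.** Let $\kappa\colon\mathbf{Gp}_2\to\mathbf{Slt}$ give the compact elements of $\mathrm{Nsb}$, and write $\kappa=\kappa'R$. Each pair $(G,G_0)$ has the complete valuation $g\mapsto\langle G_0,g\rangle$ in $\kappa(G,G_0)$. A value-preserving homomorphism between groups with complete valuations in the same semilattice belongs to $W$.

Each element of $\operatorname{Sd}\mathbf{Slt}$ has finitely many predecessors. By 2.3, there is a complete injective diagram $H$ over $\lambda\colon\operatorname{Sd}\mathbf{Slt}\to\mathbf{Slt}$. By 3.1, $RH\cong F\lambda$ for a functor $F\colon\mathbf{Slt}\to W^{-1}\mathbf{Gp}_2$ with $\kappa'F\cong1$.

On $\operatorname{Sd}\mathbf{Gp}_2$ we now have two complete diagrams over $\kappa\lambda$, namely $G_1=\lambda$ and $G_2=H.\operatorname{Sd}\kappa$. Let $G_3(q)$ be the free group on the disjoint union of the sets $G_1(p)$, for $p\le q$. Pull back the valuation along the surjection $G_3\to G_1$. Then $G_3$ is complete and injective.

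By 2.3, $G_2\times G_3$ embeds in a complete diagram $G_4$. All components of
$$G_1\leftarrow G_3\to G_4\leftarrow G_2$$
belong to $W$. Hence $R\lambda\cong RG_2\cong F\kappa\lambda$. By 3.1(b), $R\cong F\kappa'R$, and $F\kappa'\cong1$. □

## 4. Diagram lemmas and coherence

We determine when the axioms of homological categories are complete for pairs of groups, without passing to fractions. We also show why theories with invertibility conditions, such as the exact couple, need a separate analysis.

**4.1. Exactness lemmas.** An *exactness lemma* of shape $\mathbf C$ asserts that a set of inequalities between terms (1.5) implies another inequality. It *holds* in $\mathbf A$ if it is true for all functors $\mathbf C\to\mathbf A$ and all interpretations of the symbols.

A commutative diagram has the shape of a poset. A diagram with no commutativity assumptions has the shape of a free category. In both cases all arrows are monic.

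**4.2. Theorem** (Completeness). For a small category $\mathbf C$, the following conditions are equivalent:

(i) every arrow of $\mathbf C$ is monic;

(ii) every functor $\mathbf C\to\mathbf{Alg}$ lifts to $\mathbf{Gp}_2$, up to isomorphism;

(iii) every exactness lemma of shape $\mathbf C$ which holds in $\mathbf{Gp}_2$ holds in all homological categories.

**Proof.** (i) ⇒ (ii) is Theorem 2.3.

(ii) ⇒ (iii). Let a lemma fail for $F\colon\mathbf C\to\mathbf A$. The diagram $L=\mathrm{Nsb}\,F$ embeds in $\operatorname{Id}L$, preserving all terms. So the lemma fails for a lifting of $\operatorname{Id}L$.

(iii) ⇒ (i). Suppose that $fg=fh$, with $g\ne h\colon A\to B$. Consider the lemma
$$f^*0\le0\ \Rightarrow\ g_*x\le h_*x.$$
It holds in $\mathbf{Gp}_2$. Indeed every element $g(a)h(a)^{-1}$ is killed by $f$, and so lies in the distinguished subgroup at $B$.

It fails in $\mathbf{Set}_2$, for the functor $(\mathbf C(A,-),\emptyset)$ and $x=\{1_A\}$. □

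The last argument shows that there is no exact nsb-faithful functor $\mathbf{Set}_2\to\mathbf{Gp}_2$. Fractions therefore cannot be avoided in Theorem 3.2.

**4.3. Theorem** (Decision). Let $\mathbf C$ be a finite category, given by its composition table, and consider an exactness lemma with finitely many hypotheses. One can decide in time polynomial in these data whether it holds in all homological categories. If it does not, it fails for a diagram of finite lattices in $\mathbf{Ltc}$.

**Proof.** We adapt the method of Skolem for lattices (see [Co]), using a polarity as in [GJ]. Only subterms of the lemma are considered.

For $f\colon A\to B$, a term $s$ at $A$ and a term $t$ at $B$, the notation $s\vdash_ft$ is intended to mean $f_*s\le t$. Let $\vdash$ be the least relation satisfying the following rules, whenever the terms involved occur:

- $t\vdash_1t$, $\ 0\vdash_ft$, $\ s\vdash_f1$, and $s\vdash_1t$ for each hypothesis $s\le t$;
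- $r\vdash_fs$ and $s\vdash_gt$ imply $r\vdash_{gf}t$;
- $s\vee s'\vdash_ft$ if and only if $s\vdash_ft$ and $s'\vdash_ft$;
- $s\vdash_ft\wedge t'$ if and only if $s\vdash_ft$ and $s\vdash_ft'$;
- each of $f_*s\vdash_gt$ and $s\vdash_fg^*t$ is equivalent to $s\vdash_{gf}t$.

There are polynomially many instances of these rules, so $\vdash$ can be computed in polynomial time. The rules are sound. It remains to find a finite model in which $s\le t$ holds precisely when $s\vdash_1t$.

Let $X(B)$ be the set of pairs $(f,s)$, with $f\colon A\to B$ and $s$ a term at $A$. For $g\colon B\to C$ and a term $t$ at $C$, put
$$\langle g,t\rangle=\{(f,s)\mid s\vdash_{gf}t\}\subset X(B).$$
Let $L(B)$ be the lattice of all intersections of these sets. For an arrow $h$, the preimage of $\langle g,t\rangle$ under $X(h)$ is $\langle gh,t\rangle$. Preimages preserve intersections and thus have left adjoints. This makes $L$ a lattice diagram.

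Put $[t]=\langle1,t\rangle$. By reflexivity and transitivity,

(1) $\quad[s]\subset\langle g,t\rangle\iff s\vdash_gt.$

The rules show directly that $[-]$ preserves $1$, $\wedge$ and $g^*$. An element of $L(B)$ is determined by the sets $\langle g,t\rangle$ which contain it. So (1) and the remaining rules show that $[-]$ preserves $0$, $\vee$ and $f_*$.

Interpreting each symbol $x$ as $[x]$, every term $t$ has the value $[t]$. We conclude by (1), with $g=1$. □

**4.4. Invertibility as a hypothesis.** If invertibility conditions are admitted among the hypotheses, validity becomes undecidable.

Indeed, let $\mathbf C$ be the poset of faces of a finite complex whose fundamental group $\pi$ has an unsolvable word problem. Declare all arrows to be invertible. A loop $\ell$ gives a term $\ell(x)$, formed of direct and inverse images. If $\ell=1$ in $\pi$, then $\ell(x)\le x$ in every model. Otherwise this fails for a singleton $x$ in the universal covering, viewed as a diagram in $\mathbf{Set}_2$.

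**4.5. Proposition** (Coherence and distributivity). Let $X$ be a distributive sublattice of $\mathrm{Nsb}A$, and consider the subquotients with numerator and denominator in $X$. Call $X$ *coherent* if every loop of invertible canonical morphisms between them, and of their inverses, composes to an identity.

(a) If all N-monos are monic, or all N-epis are epic, then $X$ is coherent.

(b) In $\mathbf{Ltc}$, a finite distributive sublattice need not be coherent.

**Proof.** (a) Represent $X$ as a lattice of sets. A canonical morphism $M/N\to M'/N'$ is an N-iso if and only if $M\setminus N=M'\setminus N'$. All the subquotients $M_i/N_i$ in a loop thus have the same difference, and so does $\bigcup M_i/\bigcup N_i$.

The canonical morphism $c$ from $M_0/N_0$ to the latter is N-mono, and the composite $\theta$ of the loop satisfies $c\theta=c$. If $c$ is monic, $\theta=1$. The other case is dual.

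(b) Let $P$ be the four-element poset with $a,b<c,d$. Put a two-element set at each point. Let $a<c$ act by the transposition, and the other three relations by the identity.

For a down-set $J\subset P$, take the colimit of these sets over $J$, and let $L(J)$ be its power set with a new top adjoined. Direct images, extended to preserve the top, make $L$ a lattice diagram in which $f_*1=1$ and $f^*0=0$.

Order the pairs $(J,x)$, with $x\in L(J)$, by $(J,x)\le(J',x')$ if $J\subset J'$ and the direct image of $x$ is at most $x'$. They form a finite lattice $A$: joins are computed by direct images in $L(J\cup J')$, and meets by inverse images in $L(J\cap J')$.

The elements $(J,0)$ and $(J,1)$ form a sublattice. It is the product of the lattice of down-sets with a two-element chain, hence distributive. The subquotient $(J,1)/(J,0)$ is $L(J)$, and the canonical morphisms are those of $L$. Between principal down-sets they are invertible, and the loop around $P$ is the transposition. □

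Part (a) applies to pointed sets, and to the category $\mathbf{Ngp}$ of [G], 4.5.

## 5. The universal model of the exact couple

We compute the lattices generated by an exact couple, and then the morphisms between their subquotients. In spite of 4.5(b), these morphisms are coherent in every homological category.

**5.1. Exact and fringed couples.** An *exact couple* ([G], 3.1, 3.5) consists of objects and morphisms

(1) $\quad\cdots\to D_{n,p-1}\xrightarrow{u}D_{np}\xrightarrow{v}E_{np}\xrightarrow{\partial}D_{n-1,p-1}\to\cdots\qquad(n,p\in\mathbb Z)$

such that:

(a) the sequences (1) are exact;

(b) all the composites $u_{pq}\colon D_{np}\to D_{nq}$, for $p\le q$, are exact morphisms;

(c) $v^*v_*x=x\vee\ker v$, when $x$ is the kernel of a power of $u$;

(d) $\partial_*\partial^*y=y\wedge\operatorname{nim}\partial$, when $y$ is the normal image of a power of $u$.

A *fringed couple* is defined in the same way for $n\ge1$, with sequences ending at $E_{1p}$. In place of the missing morphisms $\partial$, one is given normal subobjects of $E_{1p}$

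(2) $\quad1=Z_{p-1,p}\ge Z_{p-2,p}\ge\cdots\ge\operatorname{nim}v.$

If a further row $D_{0p}$ is present, as in the quasi-exact couples of [G], 6.1, we take $Z_{ip}=\partial^*(\operatorname{nim}u_{i,p-1})$. This is all that the terms $E^r_{np}$ and their differentials use of that row.

Both notions are theories, on the free category generated by the graph (1). We treat them together.

**5.2. The Zeeman diagram.** A *bar* is a pair $(i,j)$, with $i\in\mathbb Z$ and $i\le j\le\infty$. It is *alive* at $p$ if $i\le p\le j$. Order bars componentwise, and let $\Lambda$ be the distributive lattice of finite unions of principal down-sets. It contains
$$I_s={\downarrow}(s,\infty)=\{i\le s\},\qquad K_t={\downarrow}(t,t)=\{j\le t\}\qquad(s,t\in\mathbb Z).$$
We take a separate copy of the bars and of $\Lambda$ for each *row* $n$.

Let $L(D_{np})$ be the interval $[K_{p-1},I_p]$ of row $n$. Let $L(E_{np})$ be the chain with the following two parts, the top of the first being identified with the bottom of the second:

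- the *lower part* $[I_{p-1},I_p]$ of row $n$, formed of $I_{p-1}$ and the sets $I_{p-1}\cup{\downarrow}(p,j)$;
- the *upper part* $[K_{p-2},K_{p-1}]$ of row $n-1$, formed of $K_{p-2}$ and the sets $K_{p-2}\cup{\downarrow}(i,p-1)$.

In the fringed case, the latter sets in row 0 interpret $Z_{ip}$. The adjunctions of the lattice diagram $L$ are determined by

(1) $\quad(u_{pq})_*M=M\cup K_{q-1},\qquad u_{pq}^*M=M\cap I_p,\qquad v_*M=M\cup I_{p-1},\qquad\partial^*M=M\cap K_{p-1}.$

Let $|D_{np}|$ be the set of bars of row $n$ alive at $p$. Let $|E_{np}|$ consist of the bars of row $n$ with $i=p$ and those of row $n-1$ with $j=p-1$. Each $L(A)$ can be viewed as a lattice of subsets of $|A|$. The *support* of an object $X=(A,M,N)$ of $\operatorname{Int}L$ is the set $|X|=M\setminus N$.

The free abelian groups $\mathbb Z|A|$ form a couple, the *Zeeman couple*: each morphism takes a bar to itself if it belongs to the target, and to $0$ otherwise. Taking spans of subsets gives a representation of $L$ in this couple, which is injective on each lattice.

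Finally, consider the morphisms of $\operatorname{Int}L$

(2) $\quad u_{pq}\colon(D_{np},M,N)\to(D_{nq},M\cup K_{q-1},N\cup K_{q-1})\qquad(M\cap K_{q-1}\subset N\ne M).$

They preserve supports and induce isomorphisms of lattices. Let $W$ consist of these morphisms and of those they induce as in 1.3(b). It is excisive, and its members with non-empty support are again of the form (2). We put
$$\mathbf U=W^{-1}\operatorname{Int}L.$$

**5.3. Lemma.** Let $(D_p)_{p\in\mathbb Z}$ be a sequence in a homological category, with all composites $u_{pq}$ exact. For $M\in\Lambda$ with $M\subset I_p$, put

(1) $\quad\varphi_pM=\bigvee_{(i,j)\in M}(u_{ip})_*(\ker u_{i,j+1}),$

where the kernel is read as $1$ if $j=\infty$. Then:

(a) $\varphi_p$ takes unions to joins and intersections to meets;

(b) if $M$ contains a bar alive at $q\ge p$, then $u_{pq}$ induces a normal epi $\varphi_pM\to\varphi_qM$, with kernel $\varphi_p(M\cap K_{q-1})$.

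**Proof.** The terms in (1) increase with $(i,j)$, so the join is a finite one, over the maximal bars of $M$. Plainly $\varphi_p$ takes unions to joins, and
$$\varphi_pK_{p-1}=0,\qquad\varphi_pI_a=\operatorname{nim}u_{ap},\qquad\varphi_p(I_p\cap K_{q-1})=\ker u_{pq},\qquad(u_{pq})_*\varphi_pM=\varphi_qM.$$

Let $a\le p\le q$. Since $u_{ap}$ and $u_{aq}$ are exact, the induced morphism $w\colon\varphi_pI_a\to\varphi_qI_a$ is isomorphic to the canonical morphism $D_a/\ker u_{ap}\to D_a/\ker u_{aq}$. So $w$ is a normal epi, with kernel $\varphi_p(I_a\cap K_{q-1})$. Its modularity gives

(2) $\quad\varphi_pM=\varphi_pI_a\wedge u_{pq}^*\varphi_qM\qquad\text{whenever }I_a\cap K_{q-1}\subset M\subset I_a.$

(a) We prove $\varphi_pM\wedge\varphi_pN=\varphi_p(M\cap N)$ for all $p$, by induction on the total number of maximal bars of $M$ and $N$ which are alive at $p$. The other maximal bars can be removed from the lists of generators, since this only changes the three sets inside $K_{p-1}$. We may then suppose that $M$ and $N$ are non-empty.

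Let $(a,b)$ be the maximal bar of $M$ with the greatest first coordinate. Among the maximal bars, it has the least second coordinate. Choose $(a',b')$ similarly in $N$, and suppose that $b\le b'$. If $b=\infty$, then $M=I_a$ and $N=I_{a'}$ are comparable and there is nothing to prove.

Otherwise put $q=b+1$. Formula (2) applies to $M$, $N$ and $M\cap N$, with the indices $a$, $a'$ and $\min(a,a')$ respectively. The bar $(a,b)$ is not alive at $q$, so $\varphi_qM\wedge\varphi_qN=\varphi_q(M\cap N)$ by induction. Since $u_{pq}^*$ preserves meets, the assertion follows.

(b) The kernel is given by (a). By (ex2), it suffices to prove that the morphism is a normal epi when $q=p+1$. Remove generators as above and choose $(a,b)$ in the same way. Then $I_a\cap K_p\subset M\subset I_a$. So the normal mono $\varphi_pM\rightarrowtail\varphi_pI_a$ contains $\ker w$, and (ex3) applies. □

**5.4. Theorem** (Universal model). The objects $(A,1,0)$ of $\mathbf U$ form the universal exact couple, or the universal fringed couple, in homological categories. In particular, the lattices generated by any such couple are distributive.

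**Proof.** The category $\mathbf U$ is homological, by 1.4. Conditions 5.1(a), (c), (d) hold in $L$, because they hold in the Zeeman couple. Condition (b) holds because the central morphism of $u_{pq}$ is of the form 5.2(2).

Let a couple be given in $\mathbf A$. On $L(D_{np})$, take the lattice homomorphism $\varphi_p$ of 5.3. It commutes with direct images along $u$. For $M\in L(D_{nq})$, 5.3(a) and 5.3(2) give
$$u_{pq}^*\varphi_qM=u_{pq}^*(\varphi_qM\wedge\varphi_qI_p)=u_{pq}^*\varphi_q(M\cap I_p)=\varphi_p(M\cap I_p).$$
So it commutes with inverse images as well.

On $L(E_{np})$, define $\varphi$ as $v_*\varphi_p$ on the lower part and $\partial^*\varphi_{p-1}$ on the upper part. At the fringe, use the given $Z_{ip}$ instead. The two definitions agree at the junction, since $\operatorname{nim}v=\ker\partial$. This mapping of a chain is increasing and preserves $0,1$, so it is a lattice homomorphism.

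It commutes with $v_*$ and $\partial^*$, because $\varphi_pI_{p-1}=\ker v$ and $\varphi_{p-1}K_{p-1}=\operatorname{nim}\partial$. Moreover
$$\varphi_p(I_{p-1}\cup{\downarrow}(p,j))=\ker v\vee\ker u_{p,j+1},\qquad\varphi_{p-1}(K_{p-2}\cup{\downarrow}(i,p-1))=\operatorname{nim}\partial\wedge\operatorname{nim}u_{i,p-1}.$$
By 5.1(c) and (d), these are fixed by $v^*v_*$ and $\partial_*\partial^*$ respectively. Also $v^*$ takes the upper part to $1$, and $\partial_*$ takes the lower part to $0$. Hence $\varphi$ commutes with $v^*$ and $\partial_*$.

We have a representation of $L$. It is the only possible one, since each element of $L$ is the value of a term.

For a morphism 5.2(2), Lemma 5.3(b) gives a normal epi $\varphi_pM\to\varphi_qM$ whose kernel is contained in $\varphi_pN$. Its composite with $\varphi_qM\twoheadrightarrow\varphi_qM/\varphi_qN$ is a normal epi with kernel $\varphi_pN$. So $\varphi_pM/\varphi_pN\to\varphi_qM/\varphi_qN$ is invertible. The exact functor of the representation thus inverts $W$, and we conclude by 1.2 and 1.4. □

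**5.5. Supports and operators.** The Zeeman couple gives an exact nsb-faithful functor $\mathbf U\to\mathbf{Ab}$, $X\mapsto\mathbb Z|X|$. The image of a morphism $\xi\colon X\to Y$ fixes the bars of a subset $|\xi|\subset|X|\cap|Y|$ and kills the others. We call $|\xi|$ the *support* of $\xi$. It determines $\ker\xi$ and $\operatorname{nim}\xi$, and is empty if and only if $\xi$ is null.

Fix a non-empty set $S$ of bars. Since the lattices $L(E_{np})$ are chains, a set $S$ which meets two rows is the support of at most one object. If $S$ lies in row $n$, the objects with support $S$ are:

- the objects $(D_{np},M,N)$ with $M\setminus N=S$, which form a poset $P_S$ under the componentwise order of $(p,M,N)$;
- at most one object $S^+=(E_{np},M,N)$, with $M,N$ in the lower part;
- at most one object $S^-=(E_{n+1,p+1},M,N)$, with $M,N$ in the upper part.

In the last two cases, let $\hat S^\pm=(D_{np},M,N)\in P_S$. There are morphisms

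(1) $\quad v\colon\hat S^+\to S^+,\qquad\partial\colon S^-\to\hat S^-.$

Let $t$ be the least second coordinate of a bar of $S$. In all three cases the denominator $N$ of the object $X$ is a down-set of row $n$, and we define the set of *operators* of $X$ as

(2) $\quad\operatorname{op}X=\{(i,j)\in N\mid j\ge t\}.$

For objects with support $S$, we write $X\preceq Y$ if $X=Y$, or if
$$X\ne S^+,\qquad Y\ne S^-,\qquad\operatorname{op}X\subset\operatorname{op}Y.$$

**5.6. Theorem** (Coherence). (a) Two parallel non-null morphisms of $\mathbf U$ with the same support are equal.

(b) A non-empty set $S$ is the support of a morphism $X\to Y$ if and only if $X$ has a normal quotient $X'$ and $Y$ has a normal subobject $Y'$, both with support $S$, such that $X'\preceq Y'$.

Here $X'$ and $Y'$ are taken in the form 1.2(1), so that they are determined by $S$.

**Proof.** (i) *Reduction to a fixed support.* Write a morphism with support $S$ as $\xi=\xi_k\cdots\xi_1$. Each factor is either a morphism of $\operatorname{Int}L$ lying over an identity or a single arrow $u,v,\partial$, or the inverse of a member of $W$. Put
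$$M_l=\operatorname{nim}(\xi_l\cdots\xi_1),\qquad H_l=\ker(\xi_k\cdots\xi_{l+1}).$$
Since $(\xi_{l+1})_*M_l=M_{l+1}$ and $\xi_{l+1}^*H_{l+1}=H_l$, the factors induce N-isos between the subquotients $M_l/(M_l\wedge H_l)$. These are morphisms of the same kinds as the factors. Their composite is the central morphism $X'\to Y'$ of $\xi$.

N-isos preserve supports, so all the objects of this zigzag have support $S$. It is now sufficient to prove that such a zigzag from $X'$ to $Y'$ exists if and only if $X'\preceq Y'$, and that its composite is unique. This is trivial if $S$ meets two rows.

(ii) *Zigzags in $P_S$.* The poset $P_S$ has binary meets, computed componentwise, and $\operatorname{op}$ takes them to intersections. A morphism 5.2(2) with support $S$ has $q\le t$, so it does not change the operators. Hence operators can only increase along a zigzag.

Conversely, a relation $X\le Y$ with $\operatorname{op}X=\operatorname{op}Y$ is invertible in $\mathbf U$. Let $N\subset N'$ be the denominators, and let $Y$ lie over $D_{np'}$. There is an integer $q$ with
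$$p'\le q\le t,\qquad N'\subset N\cup K_{q-1}.$$
If $t$ is finite, take $q=t$. Otherwise any large $q$ will do, since the finitely many maximal bars of $N'$ outside $N$ have finite second coordinate. The morphisms 5.2(2) then take $X$ and $Y$ to the same object over $D_{nq}$, which proves the claim.

Thus, if $\operatorname{op}X\subset\operatorname{op}Y$, we have a zigzag $X\leftarrow X\wedge Y\to Y$ whose first arrow is invertible.

Given two zigzags from $X$ to $Y$, let $X_0$ be the meet of all their objects. Then $\operatorname{op}X_0=\operatorname{op}X$, so $X_0\to X$ is invertible. Composing either zigzag with it gives $X_0\to Y$. Hence the two composites coincide.

(iii) *The objects $S^\pm$.* Among morphisms of the kinds in (i) with support $S$, only the identity leaves $S^+$, and only the identity enters $S^-$. Every other morphism into $S^+$ lies over $v$ and factorises through $\hat S^+\to S^+$. Dually, every other morphism out of $S^-$ factorises through $S^-\to\hat S^-$.

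So these objects can only occur at the ends of a zigzag, attached by the morphisms 5.5(1). Since $\operatorname{op}S^\pm=\operatorname{op}\hat S^\pm$, the result follows from (ii). □

**5.7. The spectral sequence.** Derived couples ([G], 3.4-3.6) are preserved by exact functors, so every spectral sequence of a couple is the image of the one in $\mathbf U$. There, the support of $E^r_{np}$ consists of the bars of $|E_{np}|$ with $j-i\ge r-1$. The support of the differential $d^r\colon E^r_{np}\to E^r_{n-1,p-r}$ is the single bar $(p-r,p-1)$ of row $n-1$.

By 5.4 and 5.6, an inequality between terms which holds for couples of abelian groups holds in every homological category. Two parallel morphisms of $\mathbf U$ which agree for abelian groups either agree in every homological category, or are null in every one. In pointed homological categories they always agree.

## 6. Towers of fibrations

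We apply the universal model to the homotopy spectral sequence of arbitrary pointed spaces, and construct a generic tower. In this section $\mathbf U$ is the universal fringed couple.

**6.1. The homotopy couple.** The category $\mathbf{Act}$ of actions $(X,G)$ of groups on pointed sets is homological. Its normal subobjects are determined by the permutations which $G$ induces on $X$. The action on cosets gives an exact functor $\mathbf{Gp}_2\to\mathbf{Act}$. (See [G], 5.2, 5.4, 5.6.)

Let $\Sigma$ consist of the projections $(X,G)\to(X,G/N)$, where $N$ is normal and acts trivially. These induce isomorphisms of lattices, and projections of the same kind on subquotients. By 1.4, the category of *normalised actions* $\mathbf{Nac}=\Sigma^{-1}\mathbf{Act}$ ([G], 6.2) is homological. It is pointed, since the null objects become isomorphic to the zero object.

We view a group as acting on itself. Every homomorphism of groups is then exact in $\mathbf{Nac}$, because its central morphism is in $\Sigma$ up to isomorphism. The resulting functor $\mathbf{Ab}\to\mathbf{Nac}$ is exact.

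Let $(T_s\to T_{s-1})_{s\in\mathbb Z}$ be a tower of pointed Serre fibrations, with fibres $F_s$. A tower indexed by $s\ge0$ is extended by points. Put
$$D_{np}=\pi_nT_{-p-1}\ \ (n\ge1),\qquad E_{np}=\pi_{n-1}F_{-p}\ \ (n\ge2),\qquad E_{1p}=(\pi_0F_{-p},\pi_1T_{-p-1}).$$
Let $Z_{ip}$ consist of the components of $F_{-p}$ whose image in $\pi_0T_{-p}$ lifts to $\pi_0T_{-i-1}$.

By [G], 5.7 and 5.8, the homotopy sequences are exact and $v\colon D_{1p}\to E_{1p}$ is an exact morphism. All the other morphisms are homomorphisms of groups. So we have a fringed couple in $\mathbf{Nac}$, in which $v$ and $\partial$ are exact morphisms. By 5.4, it defines an exact functor
$$\pi_T\colon\mathbf U\to\mathbf{Nac}.$$

**6.2. Theorem** (Generic tower). There is a tower $T$ for which $\pi_T$ is nsb-faithful, and identifies two parallel morphisms if and only if they have the same support. Moreover, for a non-null morphism $\xi\colon X\to Y$ of $\mathbf U$, the following conditions are equivalent:

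(i) $\xi$ becomes invertible for every tower;

(ii) $\xi$ becomes invertible for the tower $T$;

(iii) $|\xi|=|X|=|Y|$ and, if this set lies in row 1, $\operatorname{op}X=\operatorname{op}Y$.

**Proof.** (a) *Construction.* Consider two bars $\beta=(i,j)$ and $\gamma=(i',j')$ with $i'<i\le j<j'$. Define a sequence of groups $H_p^{\beta\gamma}$ as follows:

- the symmetric group $S_3$, if $\beta$ is alive at $p$;
- the group $C_2$ of order two, if $\gamma$ is alive at $p$ and $\beta$ is not;
- the trivial group otherwise.

Between non-trivial groups, the homomorphisms are identities, a fixed inclusion $C_2\to S_3$, and the sign. Put
$$G_{1p}=\mathbb Z|D_{1p}|\times\bigoplus_{\beta,\gamma}H_p^{\beta\gamma},\qquad G_{np}=\mathbb Z|D_{np}|\quad(n\ge2),$$
where $\bigoplus$ is the restricted direct product.

Let $Q_p$ be the discrete set of bars of row 0 alive at $p$, with a base point added. In $Q_p\to Q_{p+1}$ a bar goes to itself if it is still alive, and to the base point otherwise. Functorial Eilenberg-Mac Lane spaces give a sequence of pointed spaces
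$$Q_p\times\prod_{n\ge1}K(G_{np},n).$$
Replace its $p$-th term with the iterated mapping path space of all the maps from that term onwards. This does not change the weak homotopy types, and gives a tower of fibrations $T_{-p-1}$.

(b) *Faithfulness.* The subgroups $\varphi_pM$ of 5.3(1) are computed factor by factor. The factor $\mathbb Z|D_{np}|$ shows that $\varphi$ is injective on $L(D_{np})$.

On $L(E_{np})$, the lower part is separated by $v^*$ and the upper part by $\partial_*$. The latter also holds at the fringe, where the image of $Z_{ip}$ in $Q_{p-1}$ consists of the base point and the bars $(i',p-1)$ with $i'\le i$. So $\pi_T$ is nsb-faithful.

Parallel morphisms with different supports have different kernels, and therefore remain distinct. Those with the same support are identified, by 5.6(a) and because $\mathbf{Nac}$ is pointed.

(c) *(iii) ⇒ (i).* By the proof of 5.6, $\xi$ is an identity, or a zigzag in $P_S$ possibly composed with the morphisms 5.5(1). The latter are induced on corresponding subquotients by the central morphisms of $v$ and $\partial$. So they are invertible for every tower.

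If $S$ lies in row 1, the zigzag is already invertible in $\mathbf U$, since the operators are equal. If $S$ lies in a higher row, the zigzag consists of N-isos between abelian groups, which are isomorphisms.

(d) Since (i) ⇒ (ii) is trivial, it remains to prove *(ii) ⇒ (iii)*. As $\pi_T$ is nsb-faithful, $\xi$ is an N-iso, and $|\xi|=|X|=|Y|=S$. Suppose that $S$ lies in row 1 and that the operators differ. By (c), we may assume that $\xi$ is a relation in $P_S$,
$$(D_{1p},M,N)\le(D_{1p'},M',N').$$

Choose $\gamma\in\operatorname{op}Y\setminus\operatorname{op}X$, and $\beta\in S$ with least second coordinate. Then
$$\gamma\in N'\setminus M,\qquad\beta\in M\setminus N'.$$
Since $M$ and $N'$ are down-sets, these bars are incomparable. As $\gamma$ does not end before $\beta$, it begins strictly earlier and ends strictly later. So there is a factor $H^{\beta\gamma}$, and it equals $S_3$ at both $p$ and $p'$.

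By 5.3(1), the subgroup of this $S_3$ associated to a down-set is generated by the alternating group $A_3$ if the down-set contains $\beta$, and by $C_2$ if it contains $\gamma$. On this factor, $\pi_T\xi$ is therefore the map of coset actions given by

(1) $\quad(A_3,1)\to(S_3,C_2).$

Consider the category of pointed sets equipped with a group of permutations. A morphism is a pointed mapping $f$ such that, for each permutation $g$ in the first group, there is an $h$ in the second with $fg=hf$. The obvious functor from $\mathbf{Act}$ to this category inverts $\Sigma$. So an isomorphism of $\mathbf{Nac}$ gives a bijection which conjugates one permutation group onto the other.

In (1), a transposition acts on the three cosets by a permutation which does not come from $A_3$. Hence $\pi_T\xi$ is not invertible, a contradiction. □

Thus the inclusions and equalities of $\mathbf U$ which hold for all towers are precisely those of the abelian theory. The isomorphisms differ from the abelian ones only in the row of fundamental groups, where the operators of 5.5(2) are the sole obstruction.
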